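\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\F{{\mathscr F}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\N{{\mathbf N}}
\def\T{{\mathbf T}}
\def\bP{\boldsymbol{P}}
\def\bE{\boldsymbol{E}}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title[Strong realizations of Tsirelson's equation]{Strong realizations of Tsirelson's equation with Gaussian noise on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
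A Brownian motion on a compact Lie group, indexed by negative time, is not a function of its increments. We ask whether it is a strong solution of some other Markovian stochastic differential equation, allowing the generator to be arbitrarily degenerate. The answer is always yes if the coefficients may depend on time. An autonomous equation which synchronizes exponentially fast exists if and only if H\"ormander's condition holds. Without that condition the failure of strong solvability may be intrinsic: Brownian motion along a dense line in $\T^d$ is a strong solution of some smooth autonomous equation if and only if $d\le 2$, and Brownian motion along almost every subspace of dimension less than $d/2$ is a strong solution of none.
\end{abstract}

\maketitle

\section{Introduction}

Being a strong solution is a property of a process together with an equation, and one process solves many equations. When a solution is non-strong, we may therefore ask whether the process or the equation is responsible.

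Tsirelson's example \cite{Tsi} rests on the equation
\begin{equation}
\eta_k=\eta_{k-1}\cdot\xi_k,\quad k\in-\N,
\label{discrete}
\end{equation}
with independent noise variables $\xi_k$. It was analysed on the circle by M.~Yor \cite{Yor}, and on compact groups by J.~Akahori, C.~Uenishi and K.~Yano \cite{AUY}; see also \cite{HY}. They found that on a non-trivial group a solution which is unique in law is never strong.

We consider Gaussian noise. Let $G\ne\{e\}$ be a compact connected Lie group and let $X_1,\dots,X_m$ belong to its Lie algebra $\fg$ of left-invariant vector fields. The continuous form of \eqref{discrete} is
\begin{equation}
d\eta_t=\sum_{i=1}^m X_i(\eta_t)\circ d\beta^i_t,\quad t\le0,
\label{TE}
\end{equation}
and its generator is $L=\frac12\sum_i X_i^2$. Let $\fh$ be the Lie algebra generated by the $X_i$, and $H$ the corresponding connected subgroup. A solution stays in one coset of the closure of $H$. So \emph{we assume throughout that $H$ is dense in $G$}. Then the solution of \eqref{TE} is unique in law and each $\eta_t$ is independent of the noise. This is the case $({\bf C1})$ of \cite{AUY}.

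A \emph{realization} of $L$ is any equation
\begin{equation}
d\eta_t=\sum_{j\ge1}V_j(t,\eta_t)\circ dB^j_t+V_0(t,\eta_t)\,dt,\quad t\le0,
\label{real}
\end{equation}
with spatially smooth coefficients and with generator $L$ at every time (Definition \ref{def:real}). Its solution $\eta$ has the same law as that of \eqref{TE}. We call the realization \emph{strong} if $\eta_t$ is a function of the increments of $B$ before time $t$. The problem is whether a strong realization exists.

Several results bear on this problem. M.~\'Emery and W.~Schachermayer \cite{ES} proved that the filtration of $\eta$ on the circle is generated by the increments of some Brownian motion, and M.~Arnaudon \cite{Arn} extended this to compact Riemannian manifolds. Their coupling constructions depend on the past of the path, so they do not give an equation of the form \eqref{real}. For finite mixing Markov chains, strong solvability amounts to synchronization of a road coloring (Yano \cite{Yano}), and a strong realization always exists (Yano and Yasutomi \cite{YY}; compare Trahtman's theorem \cite{Tra}). Synchronizing Brownian flows are known in symmetric elliptic situations such as spheres \cite{Bax,CGS}. Criteria for synchronization, which depend on the equation and not only on its generator, are given in \cite{LPP}.

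The elliptic case is not our main concern. We allow $L$ to be degenerate, even so degenerate that its transition probabilities are singular. Our first theorem solves the problem for every $L$.

\begin{thm}\label{thm:always}
Every $L$ has a strong realization, with coefficients which are smooth in space and piecewise constant in time.
\end{thm}

In particular, the non-strong solution of \eqref{discrete} obtained by sampling \eqref{TE} satisfies a recursion $\eta_k=\Phi_k(\eta_{k-1})$, with independent random diffeomorphisms $\Phi_k$, in such a way that $\eta_k$ is a function of $\Phi_k,\Phi_{k-1},\dots$.

Since $\eta$ is stationary, one would like an \emph{autonomous} realization, that is, one whose coefficients do not depend on time. Let $\varphi_t$ denote its flow. We say that it is \emph{exponentially synchronizing of order} $p>0$ if, for some $C,a>0$,
\begin{equation}
\bE\big[\dist(\varphi_t x,\varphi_t y)^p\big]\le Ce^{-at}\dist(x,y)^p,\quad x,y\in G,\ t\ge0.
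\label{exp}
\end{equation}
Such a realization is strong.

\begin{thm}\label{thm:exp}
If $\fh=\fg$, then for every $p\in(0,1)$ there is an autonomous realization which is exponentially synchronizing of order $p$. If $\fh\ne\fg$, there is none of any order.
\end{thm}

When $\fh\neq\fg$, even the existence of a strong autonomous realization becomes a matter of dimension and arithmetic. For $G=\T^d=\R^d/\Z^d$, the algebra $\fh$ is a linear subspace $E$ of $\R^d$. Put $k=\dim E$.

\begin{thm}\label{thm:torus}
Let $G=\T^d$.
\\
{\rm (i)} If $k\ge d-1$, there is a strong autonomous realization.
\\
{\rm (ii)} If $k=1$ and $d\ge3$, no autonomous realization is strong.
\\
{\rm (iii)} Let $k<d/2$ and suppose that, for some $c>0$ and $\theta<1$,
\begin{equation}
\dist(n,E)\ge c\,|n|^{-\theta},\quad n\in\Z^d\setminus\{0\}.
\label{dio}
\end{equation}
Then no autonomous realization is strong. Condition \eqref{dio} holds for almost every $E$ of dimension $k<d/2$.
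\end{thm}

For tori, the existence of strong realizations may be tabulated as follows:
\begin{equation*}
\text{
\begin{tabular}{c||c|c|c}
 & time-dependent & autonomous & exponential\\
\hline\hline
$k=d$ & yes & yes & yes\\
\hline
$k=d-1$ & yes & yes & no\\
\hline
$k<d/2$, a.e.\ $E$ & yes & no & no
\end{tabular}}
\end{equation*}
The last row gives uniquely ergodic diffusions with constant coefficients for which Tsirelson's phenomenon persists under every smooth autonomous change of the equation, however many Brownian motions are used. The autonomous classification is not complete: for instance, generic $E$ with $d/2\le k\le d-2$ remain undecided. Non-Gaussian noise is not treated.

The paper is arranged as follows. Section \ref{sec:pre} contains the definitions and a criterion for strongness. In section \ref{sec:exp} we construct a flow which contracts along $H$ and prove Theorem \ref{thm:exp}. In section \ref{sec:always} we combine that flow with Rokhlin towers to prove Theorem \ref{thm:always}. Section \ref{sec:torus} contains the proof of Theorem \ref{thm:torus}, and section \ref{sec:ex} gives examples.

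\section{Definitions and preliminary facts}\label{sec:pre}

Fix an $\Ad$-invariant inner product on $\fg$. Let $\dist$ be the associated bi-invariant distance and $\nu$ the normalized Haar measure. We give $H$ its own Lie group topology.

The group $\Ad(H)$ preserves $\fh$, and by density so does $\Ad(G)$. Thus $\fh$ is an ideal. Hence $\Ad(H)$, and again $\Ad(G)$, acts trivially on $\fg/\fh$. Moreover, the span of the vectors $\Ad(x)X_i$ is an ideal which contains every $X_i$ and is contained in $\fh$. Therefore
\begin{equation}
[\fg,\fg]\subset\fh=\operatorname{span}\{\Ad(x)X_i:\ x\in G,\ 1\le i\le m\}.
\label{ideal}
\end{equation}

The semigroup $P_t$ of $L$ consists of right convolutions, and
\begin{equation}
P_tf\to\textstyle\int f\,d\nu\quad\text{uniformly as }t\to\infty,\quad f\in C(G).
\label{mix}
\end{equation}
Indeed, let $\rho$ be a non-trivial irreducible unitary representation. Then $\sum_i d\rho(X_i)^2$ is negative definite, because a null vector would be fixed by $H$ and hence by $G$. The Peter--Weyl theorem now gives \eqref{mix}.

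\begin{defi}\label{def:real}
A \emph{realization} of $L$ is a family of smooth vector fields $V_j(t,\cdot)$, $j\ge0$, $t\le0$, such that $\frac12\sum_{j\ge1}V_j^2+V_0=L$ for every $t$. On each bounded time interval we require that only finitely many $V_j$ are non-zero and that they are step functions of $t$.
\end{defi}

A realization generates a stochastic flow of diffeomorphisms $\varphi_{s,t}$ (see \cite{Kun}). For $s\le t$ in a bounded interval it satisfies
\begin{equation}
\bE[\dist(\varphi_{s,t}x,\varphi_{s,t}y)]\le C\dist(x,y).
\label{lip}
\end{equation}

\begin{defi}
A \emph{solution} of \eqref{real} is a pair $(\eta,B)$ such that, for all $s\le t\le 0$, we have $\eta_t=\varphi_{s,t}(\eta_s)$ and the increments of $B$ after $s$ are Brownian and independent of $\F^\eta_s\vee\F^B_s$. Here $\F^\eta_s=\sigma(\eta_u:u\le s)$, and $\F^B_s$ is generated by the increments of $B$ before $s$. The solution is \emph{strong} if $\F^\eta_t\subset\F^B_t$ up to null sets for every $t$.
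\end{defi}

The following criterion is the usual one from the theory of statistical equilibrium \cite{LJ}.

\begin{lem}\label{lem:crit}
Every realization has a solution, which is unique in law. For each $t$, the quantity
\begin{equation*}
D(s,t)=\iint\bE[\dist(\varphi_{s,t}x,\varphi_{s,t}y)]\,\nu(dx)\nu(dy)
\end{equation*}
has a limit as $s\to-\infty$. The solution is strong if and only if this limit is zero for every $t$.
\end{lem}

\begin{proof}
By \eqref{mix}, each $\eta_s$ must have the law $\nu$, which gives uniqueness. Existence follows from the invariance of $\nu$ and Kolmogorov's extension theorem. The conditional law of $\eta_t$ given the increments of $B$ on $[s,t]$ is the image measure $\varphi_{s,t}\nu$. By the martingale convergence theorem it converges weakly, almost surely, to the conditional law $\mu_t$ of $\eta_t$ given $\F^B_t$. Hence $D(s,t)\to\bE\iint\dist\,d\mu_t\,d\mu_t$, and this vanishes exactly when $\mu_t$ is almost surely a point mass.
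\end{proof}

All the realizations which we construct are of the following kind.

\begin{defi}
A \emph{coloring} is a family of smooth maps $e_1,\dots,e_m$ from $G$ to the unit sphere of a Euclidean space. Its realization has the fields $e_{i,l}X_i$, driven by independent Brownian motions $B^{i,l}$, and $V_0=0$.
\end{defi}

The generator is $L$ because $\sum_l e_{i,l}\,X_ie_{i,l}=0$. A trajectory $x_t$ of this realization solves \eqref{TE} with the Brownian motions
\begin{equation}
d\beta^i_t=\langle e_i(x_t),dB^i_t\rangle.
\label{beta}
\end{equation}
A constant coloring gives a flow of right translations, which preserves distances.

We shall use the two-point motion $(x_t,y_t)=(\varphi_tx,\varphi_ty)$ of a coloring in the coordinates $(x,\Delta)$, where $\Delta=yx^{-1}$. Moving both points along $X_i$ moves $x$ and fixes $\Delta$. Moving $y$ alone moves $\Delta$ along the left-invariant field $Z_i=\Ad(x)X_i$. The two-point generator is therefore
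\begin{equation}
L^{(2)}=L+\frac12\sum_{i=1}^m|e_i(\Delta x)-e_i(x)|^2\,(Z_i-X_i)Z_i,
\label{two}
\end{equation}
where $L$ and $X_i$ act on $x$, and $Z_i$ acts on $\Delta$. By \eqref{ideal} we have $d\Delta=\Delta\circ dS$ for a continuous $\fh$-valued semimartingale $S$. So if $\Delta_0\in H$, then $(x_t,\Delta_t)$ is a diffusion on $G\times H$.

\section{Exponential synchronization}\label{sec:exp}

The model for the contraction is a family of independent exponential martingales $dv_j=v_j\,dB^j$, whose moments of order $p<1$ decay. We need a smooth Lyapunov function for it. Below, \emph{homogeneous} means positively homogeneous of degree $p$.

\begin{lem}\label{lem:F}
For $0<p<1$ there is a smooth positive homogeneous function $F$ on $\R^n\setminus\{0\}$ such that $\sum_jv_j^2\,\partial_j^2F<0$ everywhere.
\end{lem}

\begin{proof}
Put $F=\sum_ig_i$ with $g_i=(v_i^2+\delta^2|v|^2)^{p/2}$, and write $\mathscr D=\sum_jv_j^2\partial_j^2$. For any function $g=(\sum_jc_jv_j^2)^{p/2}$ with $c_j>0$,
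\begin{equation*}
\mathscr Dg=pg\Big(1-(2-p)\sum_jt_j^2\Big),\qquad t_j=\frac{c_jv_j^2}{\sum_lc_lv_l^2}.
\end{equation*}
Let $|v|=1$. If $v_i^2\ge\delta$, then for $g=g_i$ we have $t_i\ge1/(1+\delta)$, so that $\mathscr Dg_i\le-\frac12p(1-p)g_i$ when $\delta$ is small. Otherwise $\mathscr Dg_i\le p(\delta+\delta^2)^{p/2}$. Since $v_i^2\ge1/n$ for some $i$, the sum is negative for small $\delta$.
\end{proof}

The next proof uses the spirals of Nash \cite{Nash}, and an averaging for small perturbations of isometries in the spirit of \cite{DK}. Homogeneous Lyapunov functions near the diagonal go back to Baxendale and Stroock \cite{BS}.

\begin{prop}\label{prop:local}
Let $0<p<1$. There exist a coloring, constants $a,r>0$, and a smooth positive function $U(x,w)$ on $G\times(\fh\setminus\{0\})$, homogeneous in $w$, with the following properties.
\\
{\rm (i)} If $x\ne y$, then $e_i(x)$ and $e_i(y)$ are linearly independent for every $i$.
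\\
{\rm (ii)} In the coordinate $\Delta=\exp w$, we have $L^{(2)}U\le-aU$ for $0<|w|\le r$.
\end{prop}

\begin{proof}
$1^\circ)$ Write $u_i=\Ad(x)X_i$, and let $D_wf(x)$ be the derivative of $f(\exp(tw)x)$ at $t=0$. In the coordinate $w$, the field $Z_i$ is the directional derivative $\partial_{u_i}$ plus a smooth field which vanishes at $w=0$. So for a fixed coloring and a fixed smooth homogeneous $U$, formula \eqref{two} gives
\begin{equation}
L^{(2)}U=LU+\frac12\sum_i|D_we_i|^2\,\partial_{u_i}^2U+O(|w|^{p+1}).
\label{lin}
\end{equation}
The first two terms are homogeneous. For (ii) it suffices to make their sum negative on $G\times\{|w|=1\}$.

$2^\circ)$ By \eqref{ideal}, $\fh$ has a basis of the form $w_j=\Ad(x_j)X_{i(j)}$, $1\le j\le n$. Write $w=\sum_jv_jw_j$ and regard the function $F$ of Lemma \ref{lem:F} as a function of $w$. Choose smooth functions $\phi_j$ on $G$ with $D_w\phi_j(x_j)=v_j$. Choose smooth functions $\chi_j$, supported near $x_j$, with $\int\chi_j^2\,d\nu=1$. Let $\iota$ be an embedding of $G$ in a Euclidean space. Let $f_i$ be the vector-valued function whose components are
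\begin{equation*}
\lambda^{-1}\iota\qquad\text{and}\qquad\lambda^{-1}\chi_j\cos\lambda\phi_j,\quad\lambda^{-1}\chi_j\sin\lambda\phi_j\quad\text{for } i(j)=i.
\end{equation*}
Each $f_i$ is injective, and
\begin{equation*}
|D_wf_i|^2=\sum_{j:\,i(j)=i}\chi_j^2\,(D_w\phi_j)^2+O(\lambda^{-2})|w|^2.
\end{equation*}
Put $Q(x,w)=\frac12\sum_i|D_wf_i|^2\,\partial_{u_i}^2F$. Take the supports of the $\chi_j$ small, and then $\lambda$ large. Then $\int Q(x,w)\,\nu(dx)$ is uniformly close to $\frac12\sum_jv_j^2\partial_j^2F$ on $\{|w|=1\}$, and hence negative. By \eqref{mix} and compactness there are $T,c>0$ such that $P_TQ\le-c|w|^p$, where $P_T$ acts on $x$. The function $\Psi=\int_0^TP_tQ\,dt$ is smooth and homogeneous, and $L\Psi=P_TQ-Q$.

$3^\circ)$ For small $\eps>0$ set
\begin{equation*}
e_i=\big(\sqrt{1-\eps|f_i|^2},\ \sqrt\eps\,f_i\big),\qquad U=F+\eps\Psi.
\end{equation*}
Then $U>0$ and $|D_we_i|^2=\eps|D_wf_i|^2+O(\eps^2)|w|^2$. On $\{|w|=1\}$, the first two terms of \eqref{lin} add up to
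\begin{equation*}
\eps(P_TQ-Q)+\eps Q+O(\eps^2)\le-c\eps+O(\eps^2)<0.
\end{equation*}
This proves (ii). Property (i) holds because distinct unit vectors with positive first coordinates are linearly independent.
\end{proof}

For small $s>0$ let $N_s=\{\exp w:\ w\in\fh,\ |w|<s\}$. This is an open subset of $H$.

\begin{lem}\label{lem:access}
For the coloring of Proposition \ref{prop:local}, we have $\bP(\Delta_1\in N_s)>0$ for every small $s>0$ and every starting point in $G\times H$.
\end{lem}

\begin{proof}
By the support theorem \cite{SV}, it suffices to steer $\Delta$ into $N_s$ when the noise is replaced by a control. There is no drift. By Proposition \ref{prop:local} (i), as long as $y\neq x$ we can keep $x$ fixed and move $y$ along any $\pm X_i$ at any speed. By Chow's theorem, a concatenation of such arcs leads from $y$ to $x$ inside the coset $xH=Hx$. We stop just before its first arrival at $x$.
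\end{proof}

\begin{coro}\label{cor:leaf}
For the same coloring and each compact set $K\subset H$ there is $c>0$ with the following property. For every $\eps>0$ there is $T$ such that
\begin{equation*}
\bP(\dist(\varphi_Tx,\varphi_Ty)<\eps)>c\quad\text{whenever }yx^{-1}\in K.
\end{equation*}
\end{coro}

\begin{proof}
Let $\zeta$ be the exit time of $\Delta$ from $N_r$. If $\Delta_0\in N_r$, then $e^{at}U$, stopped at $\zeta$, is a non-negative supermartingale. So there is $s>0$ such that $\bP(\zeta<\infty)\le1/2$ whenever $\Delta_0\in N_s$. For the same reason, $\bP(\zeta=\infty,\ \dist(x_t,y_t)\ge\eps)\le C\eps^{-p}e^{-at}$. Finally, $\bP(\Delta_1\in N_s)$ is a positive lower semicontinuous function of the starting point, so it is bounded below on $G\times K$. Apply the Markov property at time $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
$1^\circ)$ Let $\fh=\fg$ and $0<q<1$. We prove \eqref{exp} with order $q$. Apply Proposition \ref{prop:local} with some $p\in(q,1)$. Choose $b>0$ with $2b<\min_{|w|=r}U$. Let $\vartheta$ be a smooth concave non-decreasing function which is the identity on $[0,b]$ and constant on $[2b,\infty)$. Define $W=\vartheta(U)$ for $\Delta\in N_r$, and extend it by that constant. Then $W$ is smooth off the diagonal and comparable to $\dist(x,y)^p$. By concavity, for small $s$,
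\begin{equation*}
L^{(2)}W\le-aW\,1_{N_s}(\Delta).
\end{equation*}
Put $A_t=\int_0^t1_{N_s}(\Delta_u)\,du$ and $W_t=W(x_t,\Delta_t)$. Then $e^{aA_t}W_t$ is a supermartingale. With $a'=aq/(p-q)$, H\"older's inequality gives
\begin{equation*}
\bE[W_t^{q/p}]\le W_0^{q/p}\,\big(\bE[e^{-a'A_t}]\big)^{1-q/p}.
\end{equation*}
By Lemma \ref{lem:access}, $\bE[e^{-a'A_1}]<1$ for every starting point. This expectation is upper semicontinuous on the compact space $G\times G$, so its supremum is less than $1$. By the Markov property, $\bE[e^{-a'A_t}]$ decays exponentially, uniformly in the starting point.

$2^\circ)$ Let $\fh\ne\fg$ and take any autonomous realization. Let $\omega$ be a non-zero left-invariant $1$-form which vanishes on $\fh$. It is closed by \eqref{ideal}. Locally $\omega=df$, and then
\begin{equation*}
\sum_{j\ge1}(V_jf)^2=L(f^2)-2fLf=\sum_i(X_if)^2=0.
\end{equation*}
Consequently $V_0f=Lf=0$ as well. So every $V_j$ preserves $\omega$, and $\varphi_t^*\omega=\omega$. On the other hand, \eqref{exp} and Fatou's lemma would give $\bE|D\varphi_tv|^p\to0$ for every tangent vector $v$. This is impossible when $\omega(v)\ne0$.
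\end{proof}

\section{Existence of a strong realization}\label{sec:always}

Two points in different cosets of $H$ remain in different cosets, and section \ref{sec:exp} says nothing about them. We shall bring such points close together with a probability which does not depend on the required accuracy. Then we shall amplify this probability.

We first isolate the part of $H$ which is not closed. The quotient $G/[G,G]$ is a torus. The lattice vectors which lie in the image of $\fh$ span the Lie algebra of a subtorus. Let $K\subset G$ be the preimage of that subtorus. It is a compact connected normal subgroup, and $K\subset H$ by \eqref{ideal}. Let $\pi$ be the projection of $G$ onto the torus $A=G/K$, with a flat distance. The vectors $\bar X_i=d\pi(X_i)$ span a space which acts on $A$ freely and with dense orbits.

Suppose that $A$ is not trivial. We relabel so that $\bar X_1,\dots,\bar X_k$ is a basis of this space, and use the basis to identify the space with $\R^k$. In this section $\R^k$ carries the maximum norm.

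We use the Rokhlin lemma of Lind \cite{Lind}: \emph{for a free probability-preserving action of $\R^k$, a cube $I$ and $\delta>0$, there is a measurable set whose translates by the elements of $I$ are disjoint and fill a measurable set of measure greater than $1-\delta$.} By invariance, the measure on such a tower is the product of a measure on the base with Lebesgue measure on $I$.

\begin{lem}\label{lem:tower}
Let $\delta,\eps>0$. For all large $h$ there exist a compact set $\Lambda\subset A$ of diameter less than $\eps$, and a smooth $\R^k$-valued map $\tau$ on a neighborhood of $\Lambda+[0,h]^k$, such that $\Lambda+[0,h]^k$ has Haar measure greater than $1-\delta$ and
\begin{equation*}
\tau(b+u)=u,\quad b\in\Lambda,\ u\in[0,h]^k.
\end{equation*}
\end{lem}

\begin{proof}
Let $\Sigma\subset A$ be a small flat open disc of diameter less than $\eps$, complementary to $\R^k$. By density of the orbits and compactness, there are $R>0$ and a Borel map $\ell:A\to(-R,R)^k$ such that $z+\ell(z)\in\Sigma$ for all $z$. Take a tower over the cube $[-R,h+R]^k$ of measure greater than $1-\delta/2$. Move each point $z$ of its base to $z+\ell(z)$. This produces a tower over $[0,h]^k$ whose base lies in $\Sigma$. Its measure exceeds $(1-\delta/2)\,h^k/(h+2R)^k$, which is greater than $1-\delta$ for large $h$. By inner regularity we may replace the base by a compact subset $\Lambda$.

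The addition map $\Sigma\times\R^k\to A$ is a local diffeomorphism. It is injective on the compact set $\Lambda\times[0,h]^k$, hence on a neighborhood of that set. Let $\tau$ be the second component of its inverse.
\end{proof}

A \emph{program} is a finite sequence of colorings, each run for a finite time. We write $\Phi$ for the resulting random diffeomorphism of $G$.

\begin{prop}\label{prop:round}
For every $\delta>0$ there is $c\in(0,1)$ with the following property. For every $\eps>0$ there exist a program and a Borel set $O\subset G$ with $\nu(O)\ge1-\delta$ such that
\begin{equation*}
\bP(\dist(\Phi x,\Phi y)<\eps)\ge c,\quad x,y\in O.
\end{equation*}
\end{prop}

\begin{proof}
$1^\circ)$ Apply Corollary \ref{cor:leaf} to the subgroup $K$. The set of pairs which satisfy its conclusion is open and contains all pairs with $\pi x=\pi y$. So it contains all pairs whose projections are sufficiently close. If $A$ is trivial, this finishes the proof. Otherwise, it suffices to prove the proposition with $\dist(\pi\Phi x,\pi\Phi y)$ in place of $\dist(\Phi x,\Phi y)$, since the coloring of Corollary \ref{cor:leaf} can be run afterwards. We may assume $\delta<1/2$, and it is enough to obtain $\nu(O)\ge1-(2k+1)\delta$.

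$2^\circ)$ Put $\gamma=\delta/8$. Choose $\eps'>0$ so that the vectors of $[-\eps',\eps']^k$ move points of $A$ by less than $\eps/2$. Take a tower from Lemma \ref{lem:tower} with $\Lambda$ of diameter less than $\eps/2$ and with $\gamma h\ge\eps'$. The set
\begin{equation*}
O=\pi^{-1}\big(\Lambda+[\delta h,(1-\delta)h]^k\big)
\end{equation*}
has measure at least $(1-\delta)(1-2\delta)^k\ge1-(2k+1)\delta$.

Inside the tower we imitate a coalescing flow (compare \cite{Har}) in each coordinate. Take a smooth function $\psi$, supported in $[-1,1]$, with $\sum_{l\in\Z}\psi(s-l)^2=1$. For small $\kappa>0$ put $\bar e(s)=(\psi(s/\kappa-l))_{l\in\Z}$. Then
\begin{equation}
\langle\bar e(s),\bar e(s')\rangle=0\quad\text{if }|s-s'|\ge2\kappa.
\label{orth}
\end{equation}
For $i\le k$ let $e_i=\bar e\circ\tau_i\circ\pi$ on the preimage of the tower. Only finitely many components occur. To extend $e_i$ to $G$, normalize the vector $(\chi\,\bar e\circ\tau_i\circ\pi,\ 1-\chi)$, where $\chi$ is a cutoff function equal to $1$ on that preimage. For $i>k$ let $e_i$ be constant. The program runs this coloring for the time $h^2$.

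$3^\circ)$ Let $x,y\in O$. Until one of the two trajectories reaches the boundary of the cube, their tower coordinates agree with the solutions $u_t,u'_t$ in $\R^k$ of
\begin{equation*}
du=\sum_{i=1}^m\bar X_i\,d\beta^i,\qquad du'=\sum_{i=1}^m\bar X_i\,d\beta'^i.
\end{equation*}
Here, by \eqref{beta}, $d\beta^i=\langle\bar e(u_i),dB^i\rangle$ and $d\beta'^i=\langle\bar e(u'_i),dB^i\rangle$ for $i\le k$, while $\beta^i=\beta'^i$ for $i>k$. The difference
\begin{equation*}
J_i=u'_i-u_i=J_i(0)+\beta'^i-\beta^i
\end{equation*}
is a martingale. It never changes sign, because $\bar e$ is Lipschitz. Let $s_i=\pm1$ be its sign, and let $\zeta_i$ be the first time at which $|J_i|\le2\kappa$. By the maximal inequality,
\begin{equation}
\bP\Big(\zeta_i<\infty,\ \sup_{t\ge\zeta_i}|J_i(t)|>\eps'\Big)\le2\kappa/\eps'.
\label{stay}
\end{equation}

Let $\hat\beta^i$ equal $\beta'^i$ up to $\zeta_i$, and continue it by an independent Brownian motion. By \eqref{orth} and L\'evy's theorem, $(\beta^1,\dots,\beta^m,\hat\beta^1,\dots,\hat\beta^k)$ is a standard Brownian motion. Consider the event that, for all $t\le h^2$ and $i\le k$,
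\begin{equation}
|u_t-u_0|\le\gamma h,\qquad|\beta^i_t|\le\gamma h,\qquad|\hat\beta^i_t+2s_it/h|\le\gamma h.
\label{event}
\end{equation}
By Brownian scaling, its probability is a number $c_0>0$ which depends only on $\delta$ and the vectors $\bar X_i$.

On this event, for $t\le\zeta_i\wedge h^2$,
\begin{equation*}
0\le s_iJ_i(t)\le|J_i(0)|-2t/h+2\gamma h.
\end{equation*}
Since $|J_i(0)|\le h$, we obtain $\zeta_i<h^2$. We also see that, up to $\zeta_i$, the coordinate $u'_i$ stays within $3\gamma h$ of the segment between $u_i(0)$ and $u'_i(0)$.

Choose $\kappa$ with $2k\kappa/\eps'\le c_0/2$. With probability at least $c_0/2$, the event \eqref{event} occurs and none of the events in \eqref{stay} does. In that case both $u$ and $u'$ stay in $(0,h)^k$ up to time $h^2$, and they end within $\eps'$ of each other. Both base points lie in $\Lambda$, so $\dist(\pi\Phi x,\pi\Phi y)<\eps$.
\end{proof}

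To amplify the probability, we run the most accurate program first. The later, cruder programs then do not separate the pairs which have already been brought together.

\begin{prop}\label{prop:amplify}
For every $\eps>0$ there is a program such that
\begin{equation*}
\iint\bE[\dist(\Phi x,\Phi y)]\,\nu(dx)\nu(dy)\le\eps.
\end{equation*}
\end{prop}

\begin{proof}
Fix $\delta>0$. Take $c$ from Proposition \ref{prop:round}, and $n$ with $(1-c)^n\le\delta$. Put $\eps_n=\delta$. For $j=n,n-1,\dots,1$ in turn, choose a program $\Phi_j$ and a set $O_j$ for the accuracy $\eps_j$. Then use \eqref{lip} to choose $\eps_{j-1}>0$ such that
\begin{equation*}
\dist(x,y)<\eps_{j-1}\ \Longrightarrow\ \bP(\dist(\Phi_jx,\Phi_jy)\ge\eps_j)\le c\delta.
\end{equation*}
Run $\Phi_1,\dots,\Phi_n$ in this order, starting from a pair with the law $\nu\otimes\nu$. Let $p_j$ be the probability that the distance after $\Phi_j$ is at least $\eps_j$. Each of the two points has the law $\nu$ at every time. So just before $\Phi_j$, both lie in $O_j$ with probability at least $1-2\delta$. It follows that
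\begin{equation*}
p_j\le c\delta+(1-c)p_{j-1}+2c\delta.
\end{equation*}
Hence $p_n\le(1-c)^n+3\delta\le4\delta$. The mean final distance is at most $\delta+4\delta\operatorname{diam}G$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:always}]
Put $t_0=0$. Suppose that the realization has been defined on $[t_{j-1},0]$, and let $C_j\ge1$ be a constant for \eqref{lip} on this interval. Proposition \ref{prop:amplify} provides a program, which we place on an interval $[t_j,t_{j-1})$, such that $D(t_j,t_{j-1})\le1/(jC_j)$. By appending a constant coloring we may assume $t_j\le t_{j-1}-1$. This defines a realization on $(-\infty,0]$. For $t\ge t_{j-1}$ it satisfies $D(t_j,t)\le1/j$. By Lemma \ref{lem:crit} it is strong.
\end{proof}

\section{Autonomous realizations on tori}\label{sec:torus}

Let $G=\T^d$. Choose the inner product on $\R^d$ so that $2L$ is the Laplacian of $E$. This does not affect \eqref{dio}. For $z\in\T^d$ we write $|z|=\dist(0,z)$.

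In It\^o form, an arbitrary autonomous realization reads $d\eta=\sigma(\eta)\,dB$, where $\sigma\sigma^*$ is the orthogonal projection onto $E$. The difference of two trajectories is
\begin{equation*}
\Delta_t=y_t-x_t=\Delta_0+M_t,
\end{equation*}
where $M$ is an $E$-valued continuous martingale. The trace of its covariance rate is
\begin{equation*}
q_t=|\sigma(y_t)-\sigma(x_t)|^2\le4k,
\end{equation*}
where we use the Hilbert--Schmidt norm. The proof compares the time which $\Delta$ spends near $0$ with the quadratic variation which it accumulates there.

\begin{proof}[Proof of Theorem \ref{thm:torus} {\rm (i)}]
The case $k=d$ is contained in Theorem \ref{thm:exp}. Let $k=d-1$. After permuting the coordinates we may write $E=\{x_d=\sum_{i\le k}\alpha_ix_i\}$, and by density we may assume that $\alpha_k$ is irrational. Choose an orthonormal basis $Y_1,\dots,Y_k$ of $E$ such that the first non-zero coordinate of $Y_j$ is the $j$-th. Then $L=\frac12\sum_jY_j^2$.

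Put $x^{(j)}=x_j\in\T$ for $j<k$, and $x^{(k)}=(x_k,x_d)\in\T^2$. Color $Y_j$ by a smooth injective function $e_j$ of $x^{(j)}$. Write $Q_j=|e_j(y)-e_j(x)|^2$. By \eqref{two}, $L^{(2)}$ acts on functions of $\Delta$ as $\frac12\sum_jQ_jY_j^2$.

Let $\mu$ be an invariant probability measure of the two-point motion. We show by induction on $j$ that $Q_j=0$ $\mu$-a.e. Let $\chi$ be a non-trivial character of $\Delta^{(j)}$. Then $Y_i\chi=0$ for $i>j$, and $Y_j^2\chi$ is a non-zero multiple of $\chi$. Invariance and the induction hypothesis give $\int Q_j\chi\,d\mu=0$. So the image of the measure $Q_j\mu$ under $\Delta^{(j)}$ is $b$ times Haar measure, for some $b\ge0$. Since $Q_j\le C|\Delta^{(j)}|^2$, we obtain
\begin{equation*}
b\int|z|^{-2}\,dz\le C.
\end{equation*}
The integral diverges in dimensions one and two. Hence $b=0$, which completes the induction.

Thus $\mu$ is carried by the diagonal. Start the two-point motion from $\nu\otimes\nu$. Every limit point of the time averages of its laws is invariant, so the time averages of $\bE|\Delta_t|$ tend to zero. By Lemma \ref{lem:crit} the realization is strong.
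\end{proof}

For the negative statements we first show that close points must accumulate quadratic variation.

\begin{lem}\label{lem:active}
Suppose that the realization is strong. Then there are $c,\delta_0>0$ such that, for every starting pair with $0<|\Delta_0|\le\delta_0$,
\begin{equation}
\bE\int_0^1\frac{q_t}{|\Delta_t|^2}\,1_{\{|\Delta_0|/2\le|\Delta_t|\le2|\Delta_0|\}}\,dt\ge c.
\label{active}
\end{equation}
\end{lem}

\begin{proof}
Otherwise there are starting points $x^n\to x$ and non-zero differences $z^n\to0$, with $z^n/|z^n|\to v$, along which the left-hand side tends to zero. Let $\zeta_n$ be the first time at which $|M_t|=|z^n|/2$. Then
\begin{equation}
|z^n|^{-2}\,\bE\int_0^{\zeta_n\wedge1}q_t\,dt\to0.
\label{quiet}
\end{equation}
By Doob's inequality, $\bP(\zeta_n\le1)\to0$, and $\Delta_t/|z^n|\to v$ uniformly on $[0,1]$ in probability. Hence $q_t/|z^n|^2-|\partial_v\sigma(x_t)|^2\to0$ in the same sense, and this difference is bounded before $\zeta_n$. The process $x_t$ has the law of $x^n+b_t$, where $b$ is a standard Brownian motion in $E$. So \eqref{quiet} gives
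\begin{equation*}
\bE\int_0^1|\partial_v\sigma(x+b_t)|^2\,dt=0.
\end{equation*}
Thus $\partial_v\sigma$ vanishes on the dense set $x+E$, and therefore everywhere.

Choose a multiple $z$ of $v$ which is non-zero in $\T^d$. The flow commutes with translation by $z$, so the random measure $\varphi_t\nu$ is invariant under this translation. By the triangle inequality, $D(-t,0)\ge|z|/2$ for all $t$. This contradicts Lemma \ref{lem:crit}.
\end{proof}

The next lemma bounds the quadratic variation from above. It uses only the martingale property of $M$ and the bound on $q_t$.

\begin{lem}\label{lem:dio}
Suppose that \eqref{dio} holds with $0<\theta<1$. Then, for all small $\delta>0$ and all $T>0$,
\begin{equation*}
\bE\int_0^Tq_t\,1_{\{|\Delta_t|\le\delta\}}\,dt\le C\big(\delta^{1-1/\theta}+T\delta^{1+1/\theta}\big).
\end{equation*}
\end{lem}

\begin{proof}
Put $R=c_1\delta^{-1/\theta}$. If $c_1$ is small, then \eqref{dio} shows that the box
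\begin{equation*}
\{u+z:\ u\in E,\ |u|\le R,\ z\in E^\perp,\ |z|\le\delta\}
\end{equation*}
projects injectively to $\T^d$. Let $\chi$ be a smooth function on $E$, supported in the open unit ball and equal to $1$ on $\{|u|\le1/2\}$. Put
\begin{equation*}
g(u)=\big(\sqrt{\delta^2+|u|^2}-R\big)\,\chi(u/R).
\end{equation*}
Then $|g|\le CR$. The Hessian of $g$ is at least $2^{-3/2}\delta^{-1}$ on $\{|u|\le\delta\}$, and at least $-C/R$ everywhere.

Define $f(u+z)=g(u)$ on the image of the box, and $f=0$ elsewhere on $\T^d$. For each $\Delta_0$, the function $u\mapsto f(\Delta_0+u)$ on $E$ is a sum of translates of $g$ supported in disjoint balls. So It\^o's formula applies to $f(\Delta_0+M_t)$, and it yields
\begin{equation*}
\frac1\delta\,\bE\int_0^Tq_t\,1_{\{|\Delta_t|\le\delta\}}\,dt\le C\Big(R+\frac TR\Big).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus} {\rm (ii)} and {\rm (iii)}]
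Suppose that an autonomous realization is strong. Start the two-point motion from $\nu\otimes\nu$. Then $\Delta_0$ is uniform, and $\Delta_t\ne0$ almost surely. By Lemma \ref{lem:crit},
\begin{equation}
\lim_{T\to\infty}\frac1T\sum_{n=0}^{T-1}\bP(|\Delta_n|\le\delta)=1\quad\text{for every }\delta>0.
\label{close}
\end{equation}
By Lemma \ref{lem:active} and the Markov property, for $0\le r<\delta\le\delta_0$,
\begin{equation}
c\sum_{n=0}^{T-1}\bP(r<|\Delta_n|\le\delta)\le\bE\int_0^T\frac{q_t}{|\Delta_t|^2}\,1_{\{r/2\le|\Delta_t|\le2\delta\}}\,dt.
\label{compare}
\end{equation}

$1^\circ)$ Let $k=1$ and $d\ge3$. By the Dambis--Dubins--Schwarz theorem, $M_t=b(\int_0^tq_s\,ds)$ for a Brownian motion $b$ in $E$ which is independent of $\Delta_0$. For every Borel function $f\ge0$ we obtain
\begin{equation*}
\bE\int_0^Tq_tf(\Delta_t)\,dt\le\bE\int_0^{4T}f(\Delta_0+b_s)\,ds=4T\int f\,d\nu.
\end{equation*}
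Take $f(z)=|z|^{-2}1_{\{|z|\le2\delta\}}$. With $r=0$, the right-hand side of \eqref{compare} is then at most $CT\delta^{d-2}$. For small $\delta$ this contradicts \eqref{close}.

$2^\circ)$ Let $k<d/2$ and assume \eqref{dio}. We may increase $\theta$ towards $1$. So we can choose $\gamma$ with
\begin{equation}
\frac k{2(d-k)}<\gamma<\frac\theta{1+\theta}.
\label{gamma}
\end{equation}
Put $r=T^{-\gamma}$. Summing Lemma \ref{lem:dio} over the dyadic scales between $r/2$ and $2\delta$, we bound the right-hand side of \eqref{compare} by
\begin{equation*}
C\big(r^{-1-1/\theta}+T\delta^{1/\theta-1}\big)=o(T)+CT\delta^{1/\theta-1}.
\end{equation*}

It remains to treat the distances below $r$. Let $n\le T$. If $|\Delta_n|\le r$ and $|M_n|\le T^{1/2+\eps}$, then $\Delta_0$ lies within $r$ of the image of the ball of radius $T^{1/2+\eps}$ in $E$. Since $\bE|M_n|^2\le4kT$ and $\Delta_0$ is uniform,
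\begin{equation*}
\bP(|\Delta_n|\le r)\le CT^{-2\eps}+CT^{k(1/2+\eps)-\gamma(d-k)}.
\end{equation*}
By \eqref{gamma} this tends to zero when $\eps>0$ is small. So the limit in \eqref{close} is at most $C\delta^{1/\theta-1}$. For small $\delta$ this is again a contradiction.

$3^\circ)$ Let $E$ be uniformly distributed on the Grassmannian. The probability that $\dist(n,E)\le|n|^{-\theta}$ is at most $C|n|^{-(1+\theta)(d-k)}$. This is summable over $n\in\Z^d\setminus\{0\}$ if $\theta>k/(d-k)$, and such a $\theta<1$ exists when $k<d/2$. Almost surely $E$ contains no non-zero lattice vector and has dense image. The Borel--Cantelli lemma now gives \eqref{dio} for almost every $E$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exa}
Let $\alpha\in\R^d$ have rationally independent coordinates, and consider the equation $d\eta_t=\alpha\,d\beta_t$ on $\T^d$. In every dimension this equation is in the case $({\bf C1})$, and Theorem \ref{thm:always} gives a strong realization. Autonomous realizations distinguish three cases. For $d=1$ there is one which synchronizes exponentially. For $d=2$ there is a strong one, but none which synchronizes exponentially. For $d\ge3$ none is strong.
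\end{exa}

\begin{exa}
The restriction $k<d/2$ in Theorem \ref{thm:torus} (iii) marks the range in which products of the positive examples are unavailable. Let $d/2\le k\le d$. Take the product of $d-k$ copies of the preceding example on $\T^2$ and of $2k-d$ circular Brownian motions. Its noise space is a $k$-dimensional subspace with dense image in $\T^d$. The product of strong autonomous realizations of the factors, driven by independent noises, is strong.
\end{exa}

\begin{exa}
Let $G$ be semisimple. Then \eqref{ideal} forces $\fh=\fg$. So whenever the solution of \eqref{TE} is unique in law, it has an exponentially synchronizing realization of every order $p<1$. This holds even with $m=2$, however many brackets are needed to span $\fg$. The range $p<1$ cannot be enlarged in general. Indeed, \eqref{exp} with $p=1$ forces $G$ to be simply connected, by Elworthy and Rosenberg \cite[Corollary 1B.1]{ER}. It therefore fails for every realization on $SO(3)$.
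\end{exa}

\end{document}
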